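\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bI}{{\bf I}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\tcov}{t_{\rm cov}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A particle system with interaction along a network:\\
Stationary distribution, free field bounds\\ and traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ particles that advance on the real line by exponentially distributed jumps. The particles are the vertices of a network. When a particle attempts a jump, it compares itself with a random neighbor, and it jumps only if it is behind. On the complete graph this is a mean-field model of parallel simulation, whose stationary distributions are known to concentrate on a traveling wave. On a general graph it is the greedy graphical two-choice process with exponential weights. Our main results are: (a) The stationary distribution is an explicit Gibbs measure, on every network; (b) Its covariance is within universal constant factors of a Green function, with conductances given by a simple fixed point equation; (c) The expected distance between the first and last particles is within a factor $O(\sqrt{\log n})$ of that for the corresponding Gaussian free field. On all vertex-transitive graphs, and all regular graphs of bounded degree, it is of the exact order $\sqrt{\tcov/n}+\log n$, where $\tcov$ is the cover time; (d) For vertex-transitive graphs we give necessary and sufficient conditions for the stationary state to concentrate on a deterministic shape, and for this shape to be the mean-field traveling wave. Result (c) proves, for exponential weights, the free field behavior conjectured by Peres.
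\end{abstract}

\section{Introduction}

We study a system of $n$ particles that advance on the real line by jumps. Each particle has a fixed set of neighbors. At the points of its own Poisson process a particle picks a neighbor at random, and it jumps forward if that neighbor is ahead of it. Jump sizes are independent and exponentially distributed. We are interested in the stationary regime when $n$ is large.

Systems of this kind were introduced in \cite{GSS96,GMP} to model parallel simulation, with particle locations being the local times of processors. The basic questions are how far apart the local times get, and whether their empirical distribution moves as a traveling wave. Processors in an actual simulation interact along a fixed network. The models of \cite{GSS96,GMP} replace it by mean-field interaction, in which any particle is equally likely to be consulted.

Two lines of work are relevant. The first concerns mean-field interaction, where the picture is now complete. Convergence to a deterministic model was shown in \cite{GMP}, attraction to traveling waves in \cite{GSS96}, and existence of the waves in \cite{St20}. Stolyar \cite{St22} then proved that the stationary distributions concentrate on the traveling wave, and proposed carrying out the same program for other systems. Greenberg, Shenker and Stolyar \cite{GSS96} had reported experiments suggesting that the wave is universal, in that it persists when the interaction is not mean-field. The methods of these papers need the empirical distribution to be a Markov process, which it is not on a fixed network.

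The second line of work is on graphical balanced allocation \cite{KP06,PTW15}. There, an edge of a regular graph is chosen at random and a ball is added to its less loaded endpoint. This is our system, with loads as locations and ball weights as jump sizes. The quantity of interest is the {\em gap}, which is the largest load minus the smallest. The best general upper bound we know of is $O(\log n)$ divided by the conductance of the graph. It was proved in \cite{PTW15} for unit weights and in \cite{LS23} for random weights, and it is polynomial in $n$ on tori of any fixed dimension. Peres conjectured (for unit weights; see \cite[Section 1]{BF22}) that up to a logarithmic factor the gap is that of the Gaussian free field on the graph. The recent paper \cite{Ok26} proves a lower bound of order $\sqrt n$ on the cycle, and lists the upper bounds on the cycle and the square torus as open problems. Bounds of free field type are known for a different process, in which the two endpoints average their loads \cite{Kr26}.

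In this paper we treat exponential jump sizes on arbitrary networks. The main results are as follows.
\begin{description}
\item[(a)] We find the stationary distribution (Theorem~\ref{th-gibbs}). The result also covers the rank-based model of \cite{St22} with exponential jumps, for every $n$.

\item[(b)] We determine its covariance and its exponential moments, up to universal constants, on every network (Theorem~\ref{th-cov}). The covariance is that of a free field. Its conductances are not the edge rates, but the solution of a fixed point equation.

\item[(c)] We prove the free field behavior of the gap on every network, up to a factor $\sqrt{\log n}$ that cannot be improved (Theorem~\ref{th-gap}). On vertex-transitive graphs of any degree, and on regular graphs of bounded degree, we find the exact order of the gap (Corollary~\ref{cor-cover}).

\item[(d)] We determine exactly which vertex-transitive graphs have the mean-field traveling wave as the limit of stationary distributions (Theorem~\ref{th-wave}). They are those on which the mean hitting time of the random walk is $(1+o(1))n$. Thus the wave of \cite{St22} appears on hypercubes. On tori of fixed dimension at least three the shape is deterministic but different, and in dimensions one and two there is no wave.
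\end{description}

Result (a) has a short proof. It is a relative of the product forms for FCFS queues with compatibility constraints \cite{VAW12,ABV18}, and of the stationary law of rank-based Brownian particles \cite{PP08}. The Gibbs measure that appears is the continuous solid-on-solid model. We use its representation as a mixture of free fields, a technique from \cite{BK07,BS12}, and the FKG property of the mixing measure, which is used in \cite{Bu21,Se24}. When degrees are bounded, upper bounds on variances can be obtained by comparison with independent conductances, as in \cite{Se24}. That comparison loses a power of the degree. The main new step here is Lemma~\ref{lem-key}, which loses nothing with the degree. Results (c) and (d) are built on it.

\subsection{Outline of the rest of the paper.}

Section~\ref{sec-model} defines the model and describes the results informally. Notation is collected in Section~\ref{sec-notation}, and the formal statements are in Section~\ref{sec-formal}. Theorems~\ref{th-gibbs}, \ref{th-cov}, \ref{th-gap} and \ref{th-wave} are proved in Sections~\ref{sec-gibbs}, \ref{sec-cov}, \ref{sec-gap} and \ref{sec-wave}, in this order. Section~\ref{sec-discuss} discusses the scope of the results.

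\section{The model and main results.}
\label{sec-model}

Let $V=\{1,\dots,n\}$, $n\ge2$. A {\em network} is a symmetric stochastic matrix $P=(\lambda_{ij})$ with zero diagonal, whose graph is connected. Its edges are the pairs $e=\{i,j\}$ with $\lambda_e\doteq\lambda_{ij}>0$. A simple connected $d$-regular graph is viewed as a network with $\lambda_e=1/d$.

Particle $i$ has location $x_i\in\R$ and receives jump urges at rate $1$. At an urge it picks $j$ with probability $\lambda_{ij}$. It jumps if $x_i<x_j$, and with probability $1/2$ if $x_i=x_j$. Jump sizes are i.i.d.\ exponential with mean $1$. Equivalently, each edge $e$ is chosen at rate $\lambda_e$, and its trailing endpoint jumps. The total jump rate is always $n/2$, so the mean location $\bar x$ advances at speed $1/2$. The {\em centered process} is $x(t)-\bar x(t)\one$.

On the complete graph this is the model of \cite{St22}, with limiting jump probability $\eta(\nu)=1-\nu$ at quantile $\nu$. Its traveling wave shape is the logistic distribution function
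\begin{equation}\label{eq-logistic}
\phi_y=1/(1+e^{-y}).
\end{equation}

Our first theorem holds for a wider class of systems. Let $g$ be a non-decreasing function on the subsets of $V$, with $g(\emptyset)=0$ and $g(V)>0$. In the {\em $g$-system}, particle $i$ jumps at rate $g(S\cup\{i\})-g(S)$, where $S$ is the set of particles behind it. Co-located particles are ordered uniformly at random, and jump sizes are as before. Put
\begin{equation}\label{eq-U}
v=\frac{g(V)}{n},\qquad b(S)=\frac{g(S)}{v}-|S|,\qquad
U(x)=\int_{-\infty}^{\infty}b(\{i: x_i\le y\})\,dy .
\end{equation}
The integral is finite because $b(\emptyset)=b(V)=0$. The rank-based model of \cite{St22} is the case $g(S)=\sum_{\ell\le|S|}\eta_n(\ell/n)$. The network model is the case where $g(S)$ is the total rate of the edges that meet $S$. Then $v=1/2$, $b(S)$ is the total rate of the edges leaving $S$, and
\begin{equation}\label{eq-Unet}
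U(x)=\sum_{e=\{i,j\}}\lambda_e|x_i-x_j| .
\end{equation}

\medskip\noindent
{\bf Informal statement of Theorem~\ref{th-gibbs}.} {\em The stationary density of the centered process is proportional to $e^{-U}$.}

\medskip\noindent
{\bf Informal statement of Theorems~\ref{th-cov} and \ref{th-gap}.} {\em Choose conductances so that each one equals the rate of its edge divided by the square root of the effective resistance across that edge. The free field with these conductances has the same covariance as the stationary state, up to universal constants. It has the same gap, up to a factor $\sqrt{\log n}$.}

\medskip\noindent
{\bf Informal statement of Theorem~\ref{th-wave}.} {\em On large vertex-transitive graphs, the particles stay together if and only if the mean hitting time is $O(n)$. Their empirical distribution is then deterministic if and only if the relaxation time is $o(n)$. It is logistic if and only if the mean hitting time is $(1+o(1))n$.}

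\section{Basic notation}
\label{sec-notation}

The letters $c$ and $C$ denote positive universal constants, which may change from line to line. We write $a\asymp a'$ if $ca\le a'\le Ca$. The unit vectors of $\R^n$ are $\delta_i$, the vector of ones is $\one$, and $\HH=\{x: x\cdot\one=0\}$. We put $\Gap(x)=\max_ix_i-\min_ix_i$. For symmetric matrices, $\preceq$ is the order of quadratic forms and $\|\cdot\|$ is the operator norm. Relative entropy is $D(\cdot\,\|\,\cdot)$, convergence in distribution is $\Rightarrow$, and $\bI\{\cdot\}$ is an indicator. For a function $F$ on $\HH$, we put $F^*(\theta)=\sup_{h\in\HH}[\theta\cdot h-F(h)]$.

Each edge $e=\{i,j\}$ is given an arbitrary orientation. We put $z_e=\delta_i-\delta_j$ and $\nabla_ex=z_e\cdot x$. For positive conductances $a=(a_e)$, the Laplacian is $L^a=\sum_ea_ez_ez_e^T$. The Green function $G^a$ is the inverse of $L^a$ on $\HH$, extended by $G^a\one=0$. It is decreasing in $a$. Effective resistances are
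$$
R^a_{ij}=(\delta_i-\delta_j)\cdot G^a(\delta_i-\delta_j),\qquad R^a_e=z_e\cdot G^az_e .
$$
The {\em free field} with conductances $a$ is the centered Gaussian vector with covariance $G^a$. Its expected gap is denoted by $\Gamma(a)$. The cover time of the Markov chain $P$ is $\tcov$. The theorem of Ding, Lee and Peres \cite{DLP12} states, in our normalization, that
\begin{equation}\label{eq-dlp}
\Gamma(\lambda)\asymp\sqrt{\tcov/n}.
\end{equation}

Let $X\in\HH$ be the centered state of the network model in the stationary regime. We put
$$
\Sigma=\E XX^T,\qquad \Lambda(\theta)=\log\E e^{\theta\cdot X},\quad\theta\in\HH .
$$
The empirical distribution function of $X$ is $\mathring f^n_y=n^{-1}\sum_i\bI\{X_i\le y\}$. The $L_1$-norm in $y$ is $\|\cdot\|_1$.

\section{Formal statements of main results}
\label{sec-formal}

\subsection{Stationary distribution.}

\begin{thm}\label{th-gibbs}
Consider a $g$-system such that $b(S)>0$ for all $S\ne\emptyset,V$. The centered process is positive Harris recurrent. From any initial state, its law converges in total variation to the distribution on $\HH$ with density proportional to $e^{-U}$. In particular this holds for every network, with $U$ given by \eqref{eq-Unet}.
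\end{thm}

For the rank-based model, the theorem says that the spacings between consecutive particles are independent exponentials. The $k$-th one has rate $\sum_{\ell\le k}(\eta_n(\ell/n)/v-1)$. These rates must be positive, but $\eta_n$ need not be monotone.

\subsection{Comparison with a free field.}

Every network has unique positive conductances $\omega$ such that
\begin{equation}\label{eq-lewis}
\omega_e=\lambda_e/\sqrt{R^\omega_e}\qquad\mbox{for all } e .
\end{equation}
Up to a change of variables these are the $\ell_1$ Lewis weights \cite{Le78,CP15}. They can be computed by iterating \eqref{eq-lewis}; see Lemma~\ref{lem-lewis}. Put
$$
I(h)=\sum_e\min\{\omega_e(\nabla_eh)^2,\ \lambda_e|\nabla_eh|\},\qquad
\kappa=\max_e\sqrt{R^\omega_e}.
$$

\begin{thm}\label{th-cov}
For every network,
\begin{equation}\label{eq-cov}
c\,G^\omega\preceq\Sigma\preceq C\,G^\omega ,
\end{equation}
and
\begin{equation}\label{eq-mgf}
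I^*(c\theta)\le\Lambda(\theta)\le I^*(C\theta),\qquad\theta\in\HH .
\end{equation}
\end{thm}

\begin{thm}\label{th-gap}
For every network,
$$
c\big(\Gamma(\omega)+\log n\big)\le\E\Gap(X)\le
C\Big(\Gamma(\omega)+\min\big\{\kappa\log n,\ \Gamma(\omega)\sqrt{\log n}\big\}\Big).
$$
\end{thm}

For large classes of graphs, $\omega$ can be replaced by $\lambda$.

\begin{cor}\label{cor-cover}
Let $r=\max_eR^\lambda_e$. Then $c\,G^\lambda\preceq\Sigma\preceq Cr\,G^\lambda$, and
$$
c\big(\sqrt{\tcov/n}+\log n\big)\le\E\Gap(X)\le C\big(\sqrt{r\,\tcov/n}+r\log n\big).
$$
On a $d$-regular graph $r\le d$, and on a vertex-transitive graph $r\le12$. In particular, on all vertex-transitive graphs
$$
\E\Gap(X)\asymp\sqrt{\tcov/n}+\log n ,
$$
with constants that do not depend on the degree.
\end{cor}

For example, the expected gap is of order $\sqrt n$ on the cycle. It is of order $\log n$ on tori of dimension at least two, and on the hypercube.

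\begin{remark}
The ratio $\E\Gap(X)/\Gamma(\omega)$ is of order $1$ on the cycle and of order $\sqrt{\log n}$ on the complete graph. So neither end of the range in Theorem~\ref{th-gap} can be improved.

In general $\omega$ cannot be replaced by $\lambda$. Take two complete graphs on $d+1$ vertices, delete an edge from each, and restore $d$-regularity with two edges between them. Then $\Gamma(\lambda)\le C\sqrt d$. For the two joining edges, $R_e^\omega\ge1/(2\omega_e)=d\sqrt{R_e^\omega}/2$, so $\Gamma(\omega)\ge cd$. This is the bottleneck effect behind the lower bound in \cite[Theorem 1.2]{BF22}.
\end{remark}

\subsection{Limit of stationary distributions.}

Consider a sequence of connected vertex-transitive graphs with $n\to\infty$. Let $\beta_2\le\dots\le\beta_n$ be the non-zero eigenvalues of $L^\lambda={\rm Id}-P$, and put
$$
\tau_n=\frac1n\sum_{k=2}^n\frac1{\beta_k},\qquad \phi^n=\E\mathring f^n .
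$$
The relaxation time of the random walk is $1/\beta_2$. Its mean hitting time of a uniformly chosen vertex is $n\tau_n$.

\begin{thm}\label{th-wave}
(i) If $\tau_n\to\infty$, then $\sup_y[\mathring f^n_{y+1}-\mathring f^n_y]\Rightarrow0$.

(ii) If $\tau_n$ is bounded, then $\E\int|y|^p\,d\mathring f^n_y$ is bounded for every $p>0$. In this case $\|\mathring f^n-\phi^n\|_1\Rightarrow0$ if and only if $n\beta_2\to\infty$.

(iii) Let $\phi$ be the mean-field traveling wave shape \eqref{eq-logistic}. Then $\|\mathring f^n-\phi\|_1\Rightarrow0$ if and only if $\tau_n\to1$.
\end{thm}

Over a time interval of length $t$, the displacement of $\bar x$ has mean $t/2$ and variance $t/n$. So when $\|\mathring f^n-\phi^n\|_1\Rightarrow0$, the stationary system is asymptotically a wave of shape $\phi^n$ and speed $1/2$.

Tori of dimension one and two are in case (i). On tori of a fixed dimension at least three, $n\beta_2\to\infty$ and $\tau_n$ has a finite limit greater than $1$. The shape is then deterministic, and no subsequence converges to $\phi$. On hypercubes, and on transitive expanders of growing degree, $\tau_n\to1$. For two cliques joined by a perfect matching, $\tau_n$ is bounded and $n\beta_2=4$, so the particles stay together but their shape is random.

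\section{Proof of Theorem~\ref{th-gibbs}}
\label{sec-gibbs}

\subsection{Invariance.}

The function $p=e^{-U}$ is bounded, Lipschitz, and invariant under shifts by $\one$. It is integrable on $\HH$, because $U(x)\ge\Gap(x)\min_{S\ne\emptyset,V}b(S)$.

Let $q_i(x)$ be the jump rate of particle $i$. Suppose the coordinates of $x$ are distinct, and $S$ is the set of particles behind $i$. By \eqref{eq-U},
$$
\partial_iU(x)=b(S)-b(S\cup\{i\})=1-q_i(x)/v .
$$
Thus $q_ip=v(p+\partial_ip)$. The rate of flow into $x$ due to jumps of particle $i$ is therefore
$$
\int_0^\infty(q_ip)(x-z\delta_i)\,e^{-z}dz
=-v\int_0^\infty\frac{d}{dz}\big[p(x-z\delta_i)e^{-z}\big]dz=v\,p(x).
$$
The total flow into $x$ is $nv\,p(x)=g(V)p(x)$, which equals the flow out of $x$. Jumps act on $\R^n/\R\one\simeq\HH$ by translations, so this is the balance equation of the centered process.

\subsection{Convergence.}

The total jump rate is constant, so it suffices to consider the chain of successive jumps. Since $b(\{i\})>0$ for all $i$, each jump is made by a left-most particle with probability at least $1/n$.

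Start from any $x$. In $n$ steps the particles can jump, one at a time from the left, to arbitrary points beyond $\max_ix_i$. So for every $k\ge n$, the $k$-step law of the centered chain dominates a measure with positive density on $\HH$. The chain is therefore irreducible and aperiodic, and it has an invariant probability equivalent to Lebesgue measure. Hence it converges in total variation from almost every initial state \cite[Theorem 1]{Ti94}.

As long as particle $i$ has not jumped, each step has a probability bounded away from zero of carrying a left-most particle past the initial location of $i$. So every particle eventually jumps, almost surely. On the event that all particles have jumped by step $k$, the law at step $k$ is absolutely continuous. Convergence thus holds from every initial state, and this implies positive Harris recurrence. $\Box$

\section{Proof of Theorem~\ref{th-cov}}
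\label{sec-cov}

\subsection{Informal intuition for the proof.}

Let $\rho_e=\E|\nabla_eX|$. If the potential $\lambda_e|y|$ is averaged over the fluctuations of $\nabla_eX$, it becomes quadratic with stiffness $\lambda_e/\rho_e$ for $|y|\le\rho_e$, and stays linear beyond. If $X$ behaves like a free field with these conductances, then $\rho_e^2$ is comparable to the resistance across $e$. This leads to \eqref{eq-lewis}.

Translating $X$ by $h$ has entropy cost of order $I(h)$, and this gives the lower bounds. For the upper bounds we must show that there is no cheaper way to move the mean. Tilt the distribution by $e^{\theta\cdot x}$, and let $m$ be the new mean. Since $U$ is homogeneous, its expectation increases by exactly $\theta\cdot m$. A correlation inequality shows that {\em each} edge contributes to this increase at least a fixed fraction of what it would contribute under translation by $m$. Summing over the edges gives $\theta\cdot m\ge cI(m)$, which bounds $m$.

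\subsection{Preliminaries.}

Define $T(a)_e=\lambda_e/\sqrt{R^a_e}$. Inequalities between conductances are meant edge by edge.

\begin{lem}\label{lem-lewis}
The map $T$ has a unique fixed point $\omega$. If $k_1a\le T(a)\le k_2a$ for some $k_1,k_2>0$, then $k_1^2a\le\omega\le k_2^2a$.
\end{lem}

{\em Proof.} The map $T$ is increasing, and $T(ka)=\sqrt k\,T(a)$. So it is a contraction with constant $1/2$ in the metric $\max_e|\log(a_e/a'_e)|$, as observed in \cite{CP15}. If $k=\max_e\omega_e/a_e$, then $\omega=T(\omega)\le\sqrt k\,T(a)\le\sqrt k\,k_2a$. Hence $k\le k_2^2$. The lower bound is proved in the same way. $\Box$

\medskip
The law of $X$ is symmetric and log-concave. So is the law of $Y=\theta\cdot X$, for $0\ne\theta\in\HH$. Then $|Y|$ has a non-increasing density and a non-decreasing hazard rate. This gives the standard bounds
\begin{equation}\label{eq-1d}
\mbox{density of }|Y|\ \le\ \frac1{\E|Y|},\qquad
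\E Y^2\le2(\E|Y|)^2,\qquad \E|Y|^p\le C_p(\E|Y|)^p .
\end{equation}
For any symmetric integrable $Y$ we have $\E|Y+y|=\E\max\{|Y|,|y|\}$, and so
\begin{equation}\label{eq-shift1}
\E|Y+y|-\E|Y|=\int_0^{|y|}\pr\{|Y|\le u\}\,du .
\end{equation}

Put $\rho_e=\E|\nabla_eX|$, $\alpha_e=\lambda_e/\rho_e$, and
$$
I_0(h)=\sum_e\lambda_e\int_0^{|\nabla_eh|}\min\{1,u/\rho_e\}\,du .
$$
The function $I_0$ is convex and satisfies $I_0\le U$. Also $I_0(h)\le\frac12h\cdot L^\alpha h$, with equality for small $h$. Consequently
\begin{equation}\label{eq-small}
I_0^*(\theta)=\tfrac12\,\theta\cdot G^\alpha\theta\qquad\mbox{for small }\theta .
\end{equation}

\subsection{Lower bound.}

By \eqref{eq-1d} and \eqref{eq-shift1}, for $h\in\HH$,
\begin{equation}\label{eq-shift}
D(X+h\,\|\,X)=\E[U(X+h)-U(X)]\le I_0(h)\le\tfrac12\,h\cdot L^\alpha h .
\end{equation}
The entropy inequality gives $\Lambda(\theta)\ge\theta\cdot h-D(X+h\,\|\,X)$. Therefore
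\begin{equation}\label{eq-low}
\Lambda(\theta)\ge I_0^*(\theta).
\end{equation}

\subsection{Upper bound.}
\label{sec-mixture}

We use the identity
$$
e^{-\lambda_e|y|}=\int_0^\infty e^{-ay^2/2}\,\psi_e(a)\,da,\qquad
\psi_e(a)=\frac{\lambda_e}{\sqrt{2\pi}}\,a^{-3/2}e^{-\lambda_e^2/(2a)} .
$$
It shows that $X$ can be generated in two steps. First draw conductances $A=(A_e)$ with density proportional to
$$
(\det L^a)^{-1/2}\prod_e\psi_e(a_e),
$$
where the determinant is taken on $\HH$. Then let $X$ be the free field with conductances $A$. For $e\ne e'$,
$$
\frac{\partial^2}{\partial a_e\partial a_{e'}}\log\det L^a=-(z_e\cdot G^az_{e'})^2\le0 .
$$
So the density of $A$ is log-supermodular. By the FKG inequality (see \cite{KR80} for densities), any two non-negative decreasing functions $F_1,F_2$ satisfy
\begin{equation}\label{eq-fkg}
\E F_1(A)F_2(A)\ge\E F_1(A)\,\E F_2(A).
\end{equation}

Call $\theta\in\HH$ {\em admissible} if $\theta\cdot x<U(x)$ for all non-zero $x\in\HH$. For such $\theta$, let $\E^\theta$ be the expectation under the law of $(A,X)$ tilted by $e^{\theta\cdot X-\Lambda(\theta)}$.

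\begin{lem}\label{lem-key}
If $\theta$ is admissible and $m=\E^\theta X$, then $\theta\cdot m\ge\frac12I_0(m)$.
\end{lem}

{\em Proof.} The function $U_\theta(x)=U(x)-\theta\cdot x$ is positively homogeneous of degree one, and positive on $\HH\setminus\{0\}$. Hence $\int_\HH e^{-sU_\theta}=s^{-(n-1)}\int_\HH e^{-U_\theta}$. Differentiating at $s=1$ gives $\E^\theta U_\theta(X)=n-1$. In particular, for $\theta=0$,
\begin{equation}\label{eq-euler}
\E U(X)=\sum_e\lambda_e\rho_e=n-1 .
\end{equation}
Subtracting the two identities, we get
\begin{equation}\label{eq-balance}
\theta\cdot m=\sum_e\lambda_e\big(\E^\theta|\nabla_eX|-\rho_e\big).
\end{equation}

Fix an edge $e$. The tilt multiplies the density of $A$ by a constant times $\exp(\frac12\theta\cdot G^a\theta)$. This function and $\sqrt{R^a_e}$ are both decreasing in $a$. So by \eqref{eq-fkg},
$$
\sigma'\doteq\E^\theta\sqrt{R^A_e}\ \ge\ \E\sqrt{R^A_e}=\sqrt{\pi/2}\,\rho_e\doteq\sigma .
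$$
Under the tilted law, given $A$, the vector $X$ is Gaussian with mean $G^A\theta$ and covariance $G^A$. Thus $\nabla_eX$ is distributed as $\nabla_eG^A\theta+\sqrt{R_e^A}\,\xi$, where $\xi$ is standard normal and independent of $A$. Also $\E^\theta G^A\theta=m$. Apply Jensen's inequality to the average over $A$, with $\xi$ fixed. This gives
$$
\E^\theta|\nabla_eX|\ge\E|\nabla_em+\sigma'\xi|\ge\E|\nabla_em+\sigma\xi| ,
$$
where the second step holds because $s\mapsto\E|y+s\xi|$ is even and convex. Now $\E|\sigma\xi|=\rho_e$, so by \eqref{eq-shift1},
$$
\E^\theta|\nabla_eX|-\rho_e\ge\int_0^{|\nabla_em|}\pr\{\sigma|\xi|\le u\}\,du .
$$
The integrand is concave and increasing in $u$. At $u=\rho_e$ it equals $\pr\{|\xi|\le\sqrt{2/\pi}\}>1/2$. It is therefore at least $\frac12\min\{1,u/\rho_e\}$. Substituting into \eqref{eq-balance} proves the lemma. $\Box$

\medskip
Suppose $I_0^*(4\theta)<\infty$. Since $I_0\le U$ and $U$ is homogeneous, we have $4\theta\cdot x\le U(x)$ for all $x$. So $\theta$ is admissible. By convexity, $\Lambda(\theta)\le\theta\cdot\nabla\Lambda(\theta)=\theta\cdot m$. Lemma~\ref{lem-key} now gives
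\begin{equation}\label{eq-up}
\Lambda(\theta)\le2\,\theta\cdot m-\tfrac12I_0(m)\le\tfrac12I_0^*(4\theta).
\end{equation}
The bound $\Lambda(\theta)\le\frac12I_0^*(4\theta)$ is trivial when $I_0^*(4\theta)=\infty$.

\subsection{Completion of the proof of Theorem~\ref{th-cov}.}

Let $\theta\to0$ in \eqref{eq-low} and \eqref{eq-up}. Using \eqref{eq-small}, we obtain
\begin{equation}\label{eq-alpha}
G^\alpha\preceq\Sigma\preceq8\,G^\alpha .
\end{equation}
By \eqref{eq-1d}, $\rho_e^2\le z_e\cdot\Sigma z_e\le2\rho_e^2$. Hence $\rho_e^2/8\le R^\alpha_e\le2\rho_e^2$, which means that $\alpha/\sqrt2\le T(\alpha)\le\sqrt8\,\alpha$. By Lemma~\ref{lem-lewis},
\begin{equation}\label{eq-aw}
\alpha/2\le\omega\le8\alpha .
\end{equation}
Together with \eqref{eq-alpha}, this proves \eqref{eq-cov}.

It also shows that $cI\le I_0\le CI$, with $c\le1\le C$. Since $I^*\ge0$, it follows that $I^*(\theta/C)\le I_0^*(\theta)\le I^*(\theta/c)$. So \eqref{eq-mgf} follows from \eqref{eq-low} and \eqref{eq-up}. $\Box$

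\section{Proof of Theorem~\ref{th-gap}}
\label{sec-gap}

In the first three subsections $R=R^\omega$ and $G=G^\omega$.

\subsection{Upper bound.}

Fix $i\ne j$ and put $\theta=\delta_i-\delta_j$. Let $\varphi_e=\omega_e\nabla_eG\theta$ be the unit current flow from $i$ to $j$. Then
$$
\theta\cdot h=\sum_e\varphi_e\nabla_eh,\qquad\sum_e\varphi_e^2/\omega_e=R_{ij}.
$$
We have $\nabla_eG\theta=\theta\cdot Gz_e$. By the maximum principle, the potential $Gz_e$ takes its extreme values at the endpoints of $e$. So $|\nabla_eG\theta|\le R_e$. By Cauchy--Schwarz, also $|\nabla_eG\theta|\le\sqrt{R_eR_{ij}}$. Using \eqref{eq-lewis}, we get
$$
|\varphi_e|/\lambda_e\le\kappa_{ij}\doteq\min\{\kappa,\sqrt{R_{ij}}\} .
$$
If $|s|\le1/\kappa_{ij}$, then for every $y$,
$$
s\varphi_ey-\min\{\omega_ey^2,\lambda_e|y|\}\le s^2\varphi_e^2/(4\omega_e).
$$
Summing over $e$ gives $I^*(s\theta)\le s^2R_{ij}/4$. By \eqref{eq-mgf} and the Chernoff bound,
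\begin{equation}\label{eq-tail}
\pr\big\{|X_i-X_j|>C(\sqrt{pR_{ij}}+p\kappa_{ij})\big\}\le2e^{-p},\qquad p>0 .
\end{equation}

Equip $V$ with the metric $\sqrt R$. The majorizing measure theorem \cite[Chapter 2]{Ta21} provides sets $V_k\subseteq V$, with $|V_0|=1$ and $|V_k|\le2^{2^k}$, such that
$$
\max_i\sum_{k\ge0}2^{k/2}\,{\rm dist}(i,V_k)\le C\,\Gamma(\omega).
$$
We may take $V_{k_0}=V$ for some $k_0\ge1$ with $2^{k_0}\le C\log n$. Let $i_k$ be a point of $V_k$ nearest to $i$, and let $d_k(i)$ be the distance from $i_{k-1}$ to $i_k$. For $y\ge4$ and each $k\ge1$, apply \eqref{eq-tail} with $p=y2^k$ to all pairs in $V_{k-1}\times V_k$. By the union bound, with probability at least $1-Ce^{-y}$,
$$
\Gap(X)\le Cy\max_i\sum_{k=1}^{k_0}\Big(2^{k/2}d_k(i)+2^k\min\{\kappa,d_k(i)\}\Big).
$$
The first terms add up to at most $C\Gamma(\omega)$. The second terms add up to at most $C\kappa\log n$, and also to at most $2^{k_0/2}C\Gamma(\omega)$. Integrating over $y$ gives the upper bound.

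\subsection{Lower bound by the free field.}

The covariance bound does not by itself bound the maximum from below. We use \eqref{eq-shift} and the following lemma. To our knowledge the lemma is due to Pathak and Zhivotovskiy \cite{PZ26}, building on the information-theoretic approach to majorizing measures of Liu \cite{Li25} and Zadik \cite{Za26}. We include a proof.

\begin{lem}\label{lem-minor}
Let $Y$ be a centered random vector in a Euclidean space, such that $D(Y+h\,\|\,Y)\le|h|^2$ for all $h$. Let $\xi$ be a standard Gaussian vector, and let ${\cal T}$ be a finite set with diameter $\Delta>0$. Put $W=\E\max_{t\in{\cal T}}t\cdot Y$. Then $\E\max_{t\in{\cal T}}t\cdot\xi\le C(W+\Delta)$.
\end{lem}

{\em Proof.} Let $B(t,u)$ denote a closed ball. Fernique's bound \cite[Chapter 3]{Ta21} states that
$$
\E\max_{t\in{\cal T}}t\cdot\xi\le C\sup_\nu\sum_t\nu(t)\int_0^\infty\sqrt{\log\frac1{\nu(B(t,u))}}\,du ,
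$$
where $\nu$ ranges over the probability measures on ${\cal T}$. Fix $\nu$. Below, $t$ ranges over its support. Put $u_k=8^{-k}\Delta$ and $\ell_k(t)=-\log\nu(B(t,u_k))$, so that $\ell_0=0$. The integral above is at most $7\sum_{k\ge1}u_k\sqrt{\ell_k(t)}$.

Call $k\ge1$ {\em active} for $t$ if $\ell_k(t)\ge16\max\{\ell_{k-1}(t),1\}$. If $k$ is not active, then $u_k\sqrt{\ell_k}\le\frac12u_{k-1}\sqrt{\ell_{k-1}}+4u_k$. So it suffices to prove that
\begin{equation}\label{eq-active}
\sum_t\nu(t)\sum_{k\ {\rm active\ for}\ t}u_k\sqrt{\ell_k(t)}\le C(W+\Delta).
\end{equation}

For $s>0$, let $\hat t_s(y)$ be a maximizer of $t'\cdot y-s|t'|^2/2$ over $t'\in{\cal T}$. Consider the function
$$
s\mapsto\max_{t'\in{\cal T}}\big[(t'-t)\cdot Y-s|t'-t|^2/2\big].
$$
It vanishes for large $s$, and its derivative is $-|\hat t_s(Y+st)-t|^2/2$ almost everywhere. Its value at $s=0$ has expectation $W$. Hence, for every $t$,
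\begin{equation}\label{eq-area}
2W=\int_0^\infty\E|\hat t_s(Y+st)-t|^2\,ds .
\end{equation}

Fix $s$. Let $Q_t$ be the law of $Y+st$, let $Q=\sum_t\nu(t)Q_t$, and put
$$
A_{t,k}=\{y:\ |\hat t_s(y)-t|\le u_k/2\}.
$$
If $y\in A_{t,k}$, then $B(t,u_k)$ contains $B(\hat t_s(y),u_k/2)$. It follows that $\sum_t\nu(t)e^{\ell_k(t)}\bI\{y\in A_{t,k}\}\le1$ for every $y$. Therefore
\begin{equation}\label{eq-pack}
\sum_t\nu(t)\,e^{\ell_k(t)}Q(A_{t,k})\le1 .
\end{equation}
Next, keep in $Q$ only the terms from $B(t,u_{k-1})$, and use the convexity of relative entropy. This gives
$$
D(Q_t\,\|\,Q)\le\ell_{k-1}(t)+s^2u_{k-1}^2 .
$$

Put $s_k(t)=\sqrt{\ell_k(t)}/(32u_k)$ if $k$ is active for $t$, and $s_k(t)=0$ otherwise. If $s\le s_k(t)$, then $D(Q_t\|Q)+\log2\le3\ell_k(t)/16$. Fano's inequality says that $Q_t(A)\log(1/Q(A))\le D(Q_t\|Q)+\log2$ for any event $A$. So $Q_t(A_{t,k})\le3/8$ unless $Q(A_{t,k})>e^{-\ell_k(t)/2}$. In both cases,
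$$
Q_t(A_{t,k})\le3/8+e^{\ell_k(t)/2}Q(A_{t,k}).
$$
For $s\le s_k(t)$ we also have $\ell_k(t)/2\ge512s^2u_k^2$. So by \eqref{eq-pack},
$$
\sum_t\nu(t)\,\pr\{|\hat t_s(Y+st)-t|>u_k/2\}\ge\tfrac58\,\nu\{t:s_k(t)\ge s\}-e^{-512s^2u_k^2}.
$$
Multiply this by $u_k^2$, integrate over $s$, and sum over $k\ge1$. Since $\sum_ku_k^2\,\bI\{y>u_k/2\}\le5y^2$, the left side becomes at most $10W$, by \eqref{eq-area}. The right side becomes at least $5/256$ times the sum in \eqref{eq-active}, minus $C\Delta$. $\Box$

\medskip
Apply the lemma in $\HH$, with $Y=(L^\alpha)^{1/2}X$ and ${\cal T}=\{(G^\alpha)^{1/2}\delta_i: i\in V\}$. Its hypothesis holds by \eqref{eq-shift}. By symmetry, $2W=\E\Gap(X)$ and $2\E\max_tt\cdot\xi=\Gamma(\alpha)$. By \eqref{eq-alpha} and \eqref{eq-1d},
$$
\Delta=\max_{i,j}\sqrt{R^\alpha_{ij}}\le\sqrt2\max_{i,j}\E|X_i-X_j|\le\sqrt2\,\E\Gap(X).
$$
The expected gap of a centered Gaussian vector is increasing in its covariance. So \eqref{eq-aw} gives $\Gamma(\omega)\le\sqrt2\,\Gamma(\alpha)\le C\,\E\Gap(X)$.

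\subsection{Lower bound by $\log n$.}

This is the usual coupon collector argument (cf.\ \cite{BF22}). Run the stationary process for time $t=\frac12\log n$. The displacement $M=\bar x(t)-\bar x(0)$ has mean $t/2$ and variance $t/n$. With probability at least $1-e^{-\sqrt n}$, some particle receives no urge. On this event, $M\le\Gap(x(0))+\Gap(x(t))$. Hence $2\E\Gap(X)\ge\frac14\log n-o(1)$, uniformly over networks.

For small $n$, use \eqref{eq-euler} and $\sum_e\lambda_e=n/2$. They give $\E\Gap(X)\ge\max_e\rho_e\ge1$. This completes the proof of Theorem~\ref{th-gap}. $\Box$

\subsection{Proof of Corollary~\ref{cor-cover}.}

The conductances $\lambda$ at each vertex add up to $1$, so $1\le R^\lambda_e\le r$. Thus $\lambda/\sqrt r\le T(\lambda)\le\lambda$, and Lemma~\ref{lem-lewis} gives $\lambda/r\le\omega\le\lambda$. Consequently
$$
G^\lambda\preceq G^\omega\preceq rG^\lambda,\qquad
\Gamma(\lambda)\le\Gamma(\omega)\le\sqrt r\,\Gamma(\lambda),\qquad
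\kappa=\max_e\lambda_e/\omega_e\le r .
$$
The stated bounds now follow from Theorems~\ref{th-cov} and \ref{th-gap} and from \eqref{eq-dlp}. On a $d$-regular graph, $R_e^\lambda\le1/\lambda_e=d$.

Suppose the graph is vertex-transitive, with degree $d$. Let $\Pi_\beta$ be the projection on the eigenspace of $L^\lambda$ with eigenvalue $\beta$. By transitivity its diagonal entries have a common value $w_\beta$. We have $\sum_\beta(1-\beta)^2w_\beta=(P^2)_{ii}=1/d$, so $\sum_{\beta<1/2}w_\beta\le4/d$.

The average of $|\Pi_\beta z_e|^2$ over the $d$ edges at a vertex is $2w_\beta-2(1-\beta)w_\beta=2\beta w_\beta$. So $|\Pi_\beta z_e|^2\le2d\beta w_\beta$ for each edge. Therefore
$$
R^\lambda_e=\sum_{\beta>0}\frac{|\Pi_\beta z_e|^2}{\beta}\le2d\sum_{\beta<1/2}w_\beta+2|z_e|^2\le12 .\qquad\Box
$$

\section{Proof of Theorem~\ref{th-wave}}
\label{sec-wave}

In this section $R=R^\lambda$, $G=G^\lambda$, and $d$ is the degree. By Corollary~\ref{cor-cover}, $cG\preceq\Sigma\preceq CG$. By transitivity, each $X_i$ has distribution function $\phi^n$, and $G_{ii}=\tau_n$. Also $\tau_n\ge(n-1)^2/n^2$, because $\sum_k\beta_k=n$.

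\subsection{Proof of (i).}

The resistance $R$ is a metric. Its average over all ordered pairs is $2\tau_n$, and adjacent vertices are at distance at most $12$. Fix $K>0$. A path between two vertices at maximal distance contains at least $2\tau_n/(2K+13)$ vertices whose mutual distances exceed $2K$. The balls of radius $K$ around them are disjoint and have equal size. So the fraction of pairs with $R_{ij}\le K$ tends to $0$.

By \eqref{eq-1d}, $\pr\{|X_i-X_j|\le1\}\le C/\sqrt{R_{ij}}$. Hence the expected fraction of pairs with $|X_i-X_j|\le1$ tends to $0$. This fraction is at least the square of $\sup_y[\mathring f^n_{y+1}-\mathring f^n_y]$. $\Box$

\subsection{Proof of (ii).}

The moment bounds follow from \eqref{eq-1d}, since $\E X_i^2\asymp\tau_n$.

We use the following theorem of Lee and Vempala \cite{LV24}. If $Y$ is a log-concave random vector with covariance $K$, then $\Var F(Y)\le C\sqrt{\tr K^2}$ for every $1$-Lipschitz function $F$. For $S\subseteq V$, the vector $(X_i)_{i\in S}$ is log-concave. Let $\Sigma_S$ be its covariance. For a $1$-Lipschitz function $h$ on $\R$, we obtain
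\begin{equation}\label{eq-lv}
\Var\Big(\frac1{|S|}\sum_{i\in S}h(X_i)\Big)\le\frac{C\sqrt{\tr\Sigma_S^2}}{|S|}
\le C\sqrt{\frac{\tau_n\|\Sigma_S\|}{|S|}} .
\end{equation}

Suppose $n\beta_2\to\infty$. Take $S=V$, so that $\|\Sigma_S\|\le C/\beta_2$. Then $\int h\,d\mathring f^n-\int h\,d\phi^n\Rightarrow0$ for every Lipschitz $h$. Together with the moment bounds, this gives $\|\mathring f^n-\phi^n\|_1\Rightarrow0$.

For the converse, we use the representation of Section~\ref{sec-mixture}. For $\theta,\theta'\in\HH$,
$$
\Cov\big((\theta\cdot X)^2,(\theta'\cdot X)^2\big)
=2\E(\theta\cdot G^A\theta')^2+\Cov(\theta\cdot G^A\theta,\ \theta'\cdot G^A\theta').
$$
The last term is non-negative by \eqref{eq-fkg}. Expand $|X|^2$ in an orthonormal basis that contains an eigenvector $\theta$ for $\beta_2$. We get
$$
\Var(|X|^2/n)\ge2(\theta\cdot\Sigma\theta)^2/n^2\ge c/(n\beta_2)^2 .
$$
If $\|\mathring f^n-\phi^n\|_1\Rightarrow0$, then the moment bounds imply $\Var(|X|^2/n)\to0$. Hence $n\beta_2\to\infty$. $\Box$

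\subsection{Proof of (iii): sufficiency.}

Two identities will be used in both directions. The first follows from $\sum_k\beta_k=n$:
\begin{equation}\label{eq-eps}
\epsilon_n\doteq\frac1n\sum_{k=2}^n\frac{(1-\beta_k)^2}{\beta_k}=\tau_n-1+\frac2n .
\end{equation}
For the second, note that $\partial_iU(x)=d^{-1}\sum_{j\sim i}\sign(x_i-x_j)$. Integration by parts on $\HH$, in the direction $\delta_i-\one/n$, gives
\begin{equation}\label{eq-ibp}
\E[h(X_j)\,\partial_iU(X)]=(\bI\{i=j\}-1/n)\,\E h'(X_j)
\end{equation}
for smooth $h$ such that $h$ and $h'$ are bounded.

Suppose $\tau_n\to1$, so that $\epsilon_n\to0$. Since $\beta_k\le2$, we have $1/d=n^{-1}\tr P^2\le1/n+2\epsilon_n$. Hence $d\to\infty$. By Cauchy--Schwarz,
$$
\frac1n\sum_{k=2}^n\Big|\frac1{\beta_k}-1\Big|\le\sqrt{\tau_n\epsilon_n}\to0 .
$$
In particular $n\beta_2\to\infty$. By (ii), it remains to show that $\phi^n\to\phi$ weakly.

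The entries of the projection $\Pi_\beta$ are at most $w_\beta={\rm rank}(\Pi_\beta)/n$ in absolute value. So the last display shows that all entries of $G-{\rm Id}$ tend to $0$, uniformly. If $S$ is the set of neighbors of $i$, it follows that $\|\Sigma_S\|\le C(1+o(d))=o(d)$.

Pass to a subsequence along which $\phi^n$ has a weak limit $F$. By \eqref{eq-1d}, $F$ is a symmetric distribution with a bounded density and finite moments. By \eqref{eq-lv}, the empirical distribution function of the neighbors of $i$ converges to $F$ in probability. The convergence is uniform, because $F$ is continuous. Hence $\partial_iU(X)-(2F(X_i)-1)\Rightarrow0$. Let $n\to\infty$ in \eqref{eq-ibp} with $j=i$. For smooth compactly supported $h$, we get
$$
\int h'\,dF=\int h\,(2F-1)\,dF=\int h'F(1-F)\,dy .
$$
So $F'-F(1-F)$ is constant. Being integrable, it is zero. Since $F(0)=1/2$, we conclude that $F=\phi$. $\Box$

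\subsection{Proof of (iii): necessity.}

Suppose $\|\mathring f^n-\phi\|_1\Rightarrow0$. By (i), $\tau_n$ is bounded. So $\phi^n\to\phi$ weakly, with all moments bounded. Let $Y$ have i.i.d.\ coordinates with distribution function $\phi$. Let $\tilde X=X+\xi\one/\sqrt n$, where $\xi$ is an independent standard normal variable. We first show that $\tilde X$ and $Y$ are close in entropy.

The density of $\tilde X$ on $\R^n$ is proportional to $\exp(-U(x)-n\bar x^2/2)$. Put $\ell=-\log\phi'$, which is a Lipschitz function. In the sum of the two relative entropies the normalizing constants cancel, and
$$
D(\tilde X\|Y)+D(Y\|\tilde X)=\E U(Y)-\E U(X)+n\big[\E\ell(\tilde X_1)-\E\ell(Y_1)\big]+O(1).
$$
Here $\E U(X)=n-1$ by \eqref{eq-euler}. Also $\E U(Y)=n$, because $\E|Y_1-Y_2|=2\int\phi(1-\phi)\,dy=2$. The bracket tends to $0$. Therefore $D(\tilde X\|Y)=o(n)$.

Suppose that changing one coordinate of $x$ changes $F_n(x)$ by $O(1/n)$. By McDiarmid's inequality and the entropy inequality,
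\begin{equation}\label{eq-transfer}
|\E F_n(\tilde X)-\E F_n(Y)|\le O(1)\sqrt{D(\tilde X\|Y)/n}\to0 .
\end{equation}
We apply this twice. Below, $h(x)$ denotes the vector $(h(x_i))_i$.

First take $h=2\phi-1$ and $F_n(x)=n^{-1}\sum_i(Ph(x))_i\,\partial_iU(x)$. By \eqref{eq-ibp}, $\E F_n(X)\to0$. Since $h$ is Lipschitz and $\partial_iU$ is invariant under shifts by $\one$, also $\E F_n(\tilde X)\to0$. By independence,
$$
\E F_n(Y)=d^{-1}\E[h(Y_2)\sign(Y_1-Y_2)]=-d^{-1}\E h(Y_2)^2=-1/(3d).
$$
So \eqref{eq-transfer} shows that $d\to\infty$.

Next take $h(y)=\max\{-M,\min\{y,M\}\}$ and $F_n(x)=|Ph(x)|^2/n$. Then $\E F_n(Y)\le M^2/d\to0$, so $\E F_n(\tilde X)\to0$. Since $\|P\|\le1$,
$$
\E|PX|^2/n\le2\E F_n(\tilde X)+2\E\big(X_1-h(\tilde X_1)\big)^2 .
$$
Letting $n\to\infty$ and then $M\to\infty$, we get $\E|PX|^2/n\to0$. But $\Sigma\succeq cG$ gives $\E|PX|^2/n\ge c\,\epsilon_n$. By \eqref{eq-eps}, $\tau_n\to1$. $\Box$

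\section{Discussion}
\label{sec-discuss}

For exponential jumps, our results answer on networks the questions about stationary behavior that \cite{St22} answers for mean-field interaction. How far the particles spread is governed by an electrical network. The mean-field wave is not universal. On vertex-transitive graphs it appears exactly when the mean hitting time is asymptotically that of the complete graph.

The proof of Theorem~\ref{th-cov} uses nothing about the vectors $z_e$ except that they span the space. It therefore applies to every density proportional to $\exp(-\sum_e\lambda_e|z_e\cdot x|)$. In geometric terms, for the unit ball of any finite-dimensional subspace of $\ell_1^N$, the inertia ellipsoid and the Lewis ellipsoid agree up to scaling and a universal constant factor.

The results have three limitations. First, the exponential distribution is essential to Theorem~\ref{th-gibbs}. We prove nothing about other jump sizes, including the unit jumps for which Peres's conjecture was stated. Second, we give no bound on the time needed to reach stationarity. Third, Theorems~\ref{th-cov}, \ref{th-gap} and \ref{th-wave} concern comparison with one neighbor at a time. The rule in which the trailing member of a random hyperedge jumps is a $g$-system, so Theorem~\ref{th-gibbs} applies to it. The rule in which a particle jumps only when it is behind all of its neighbors is in general not a $g$-system, and its analysis would need a different method.

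\end{document}
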